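\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{indentfirst}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title{The limits of kernel-perfect sets for the quasi-kernel conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The small quasi-kernel conjecture of P.L. Erd\H{o}s and Sz\'ekely is equivalent to the statement that every digraph on $n$ vertices has a quasi-kernel $Q$ with $|N^-[Q]|\ge n/2$. The best published general bound is of order $n^{3/4}$. This bound, like the bound in terms of the kernel-perfect number, is attained by quasi-kernels for which $N^-[Q]$ contains an absorbing kernel-perfect set. We call these \textit{tame}.

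We prove that tame quasi-kernels cannot give a linear bound with any constant. What they guarantee in tournaments is $n/(\log n)^{1+o(1)}$, and there are sink-free split digraphs in which every quasi-kernel contained in a tame one has $(1-o(1))n$ vertices.

We also prove that every digraph with independence number $\alpha$ has a tame quasi-kernel with $|N^-[Q]|=\Omega(n/(\sqrt\alpha\log^2n))$, which exceeds $n^{3/4}$ when $\alpha=o(\sqrt n/\log^4n)$. Finally, we show that $n^{3/4}$ and $n/\sqrt\alpha$ are, up to logarithmic factors, the limits of the neighborhood deletion method behind both bounds. The conjecture itself remains open.
\end{abstract}

\section{Introduction}

Digraphs are finite and loopless, and may contain directed 2-cycles. Logarithms are in base 2. For a digraph $D$ and a set $S\subseteq V(D)$, let $N^-(S)$ be the set of vertices outside $S$ with an out-neighbor in $S$, and let $N^-[S]=S\cup N^-(S)$. We say that $S$ \textit{absorbs} the vertices of $N^-[S]$, and that $S$ is \textit{absorbing} if $N^-[S]=V(D)$. A \textit{kernel} is an absorbing independent set. A \textit{quasi-kernel} is an independent set $Q$ such that $N^-[Q]$ is absorbing, that is, every vertex has a directed path of length at most two to $Q$. A set $P$ is \textit{kernel-perfect} if every induced subdigraph of $D[P]$ has a kernel; acyclic sets are examples. The independence number of $D$ is denoted by $\alpha(D)$. Some of the papers cited below use the convention with all arcs reversed.

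Chv\'atal and Lov\'asz \cite{CL} proved that quasi-kernels always exist. The main open problems about them are the following.

\begin{conjecture}[Small quasi-kernel conjecture \cite{ES}]\label{small}
Every sink-free digraph on $n$ vertices has a quasi-kernel with at most $n/2$ vertices.
\end{conjecture}

\begin{conjecture}[Large quasi-kernel conjecture \cite{Spiro1}]\label{large}
Every digraph on $n$ vertices has a quasi-kernel $Q$ with $|N^-[Q]|\ge n/2$.
\end{conjecture}

Ai, Liu and Peng \cite{ALP} proposed the weaker goal of proving $|Q|\le(1-\theta)n$, or $|N^-[Q]|\ge\theta n$, for some fixed $\theta>0$. Building on \cite{Spiro1}, they showed that these two goals are equivalent up to the value of $\theta$. Ai, Gutin, Liu and Meng \cite{AGLM} later removed the loss in $\theta$. Extending work of Kostochka, Luo and Shan \cite{KLS}, it is also shown in \cite{ALP} that $\theta=1/k$ works whenever the vertex set can be partitioned into $k\ge2$ kernel-perfect sets. Further special cases are collected in the survey \cite{survey}.

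For arbitrary digraphs only sublinear bounds are known. Spiro's bound $|N^-[Q]|\ge n^{1/3}$ \cite{Spiro1} was raised to $n^{2/3-o(1)}$ by Rutschmann \cite{Rut}, to $\Omega(n^{2/3})$ by Spiro \cite{Spiro2}, and to $\Omega(n^{3/4})$ by Wang and Chen \cite{WC}. The last of these gives $|Q|\le n-\Omega(n^{4/5})$ in Conjecture~\ref{small}.

We neither settle the conjectures nor improve the exponent $3/4$ for all digraphs. Our main result shows that the method behind the bounds above cannot be pushed to any $\theta>0$. To state it, we describe the quasi-kernels that the method produces.

\begin{definition}
An independent set $Q$ is a \textit{tame quasi-kernel} if $N^-[Q]$ contains an absorbing kernel-perfect set.
\end{definition}

The kernel of an absorbing kernel-perfect set is tame. This covers the output of the Chv\'atal--Lov\'asz algorithm under every vertex ordering, and the quasi-kernels of \cite[Lemma~3.1]{ALP}. An independent superset of a tame quasi-kernel is tame. Tameness is also preserved by the standard extension step (see \cite{CL,ALP,Spiro2}), whose short proof we give in Section~\ref{sec:tour}.

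\begin{lemma}\label{ext}
Let $P$ be a kernel-perfect set of $D$, and let $R$ be a quasi-kernel of $D-N^-[P]$. Then $D$ has a quasi-kernel $Q\supseteq R$ with $P\subseteq N^-[Q]$. If $R$ is tame in $D-N^-[P]$, then $Q$ can be chosen tame in $D$.
\end{lemma}

By induction, every digraph has a tame quasi-kernel. The lower bounds on $|N^-[Q]|$ in \cite{Spiro2,WC} obtain quasi-kernels only by extension and by passing to independent supersets, so they hold for tame quasi-kernels. For Conjecture~\ref{small} one also discards redundant vertices, which is why part (b) below allows subsets.

\begin{theorem}\label{main}
There is a constant $C$ such that the following hold for all large $n$, where $\varepsilon=C(\log\log n)^2/\log n$.
\begin{enumerate}[(a)]
\item There is a tournament on $n$ vertices in which every tame quasi-kernel $Q$ has $|N^-[Q]|\le\varepsilon n$.
\item There is a sink-free digraph on $n$ vertices, consisting of a tournament and an independent set, in which every quasi-kernel contained in a tame quasi-kernel has at least $(1-\varepsilon)n$ vertices.
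\end{enumerate}
\end{theorem}

These digraphs are not counterexamples. In a tournament, a vertex of maximum in-degree satisfies Conjecture~\ref{large}, and Nguyen, Scott and Seymour \cite{NSS} proved Conjecture~\ref{small} for split digraphs. So the quasi-kernels promised by the conjectures exist here, but none of them is visible to the method.

The closest earlier results that we know come from social choice. A \textit{Banks winner} \cite{Banks} of a tournament is the first vertex of a maximal transitive subtournament, and it is a tame quasi-kernel once the arcs are reversed. Theorem~\ref{main}(a) therefore gives tournaments in which every Banks winner beats only $o(n)$ alternatives. Brandt and Grundbacher \cite{BG} had shown that the Banks winners can all lie outside the bipartisan set. Our construction starts from an idea of Brandt, Chudnovsky, Kim, Liu, Norin, Scott, Seymour and Thomass\'e \cite{BCK}. They found a tournament with two parts such that each transitive subset of either part is beaten by a vertex of the other. We need a version with $(\log n)^{1-o(1)}$ parts.

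Our second result is a new general lower bound.

\begin{theorem}\label{alpha}
Let $D$ be a digraph on $n\ge1$ vertices, and put $\alpha=\alpha(D)$ and $\ell=\lfloor\log n\rfloor+1$. Then $V(D)$ is covered by the closed in-neighborhoods of at most
\[
\min\{9\alpha\ell,\ 25\sqrt\alpha\,\ell^2\}
\]
tame quasi-kernels. In particular, some tame quasi-kernel $Q$ has $|N^-[Q]|\ge n/(25\sqrt\alpha\,\ell^2)$.
\end{theorem}

This improves on the bound of \cite{WC} whenever $\alpha=o(\sqrt n/\log^4n)$, and it gives $n^{1-o(1)}$ whenever $\alpha=n^{o(1)}$. For $\alpha=1$ it gives $n/(9\ell)$, so Theorem~\ref{main}(a) is best possible up to a factor $O((\log\log n)^2)$.

Theorem~\ref{main} leaves room for better exponents. However, the arguments of \cite{Spiro2,WC} and our proof of Theorem~\ref{alpha} use Lemma~\ref{ext} in a restricted way. They delete $N^-[P]$ for a well-chosen acyclic set $P$, and then work with whichever quasi-kernel the remaining digraph provides. Our last result shows how much this can guarantee while the remaining digraph is still large.

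\begin{theorem}\label{deletion}
There is a constant $C$ such that, for all integers $q\ge C$ and $t\ge1$, some digraph $D$ on $n$ vertices satisfies
\[
tq^4\le n\le Ctq^4\log q,\qquad \alpha(D)\le Cq^2\log^3q,
\]
and has the following property. For every acyclic set $P$ with $|N^-[P]|\le n/2$, the digraph $D-N^-[P]$ has a quasi-kernel $R$ such that every independent set $Q\supseteq R$ of $D$ satisfies
\[
|N^-[Q]|\le \frac{Cn\log^2q}{q}.
\]
\end{theorem}

\begin{remark}~
\begin{itemize}
\item For $t=1$ the last bound is $O(n^{3/4}\log^{9/4}n)$. This matches \cite{WC} up to logarithmic factors.
\item For every $t$ it is $O\bigl(n\log^{7/2}q/\sqrt{\alpha(D)}\bigr)$. This matches Theorem~\ref{alpha} up to logarithmic factors.
\item The two obstructions have different scope. Theorem~\ref{main} applies however the kernel-perfect set is chosen. Theorem~\ref{deletion} does not apply to arguments that also control the quasi-kernel taken in the remaining digraph.
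\end{itemize}
\end{remark}

The results suggest two questions.

\begin{question}
Does every digraph on $n$ vertices have a tame quasi-kernel $Q$ with $|N^-[Q]|\ge n/(\log n)^{O(1)}$?
\end{question}

\begin{question}
For each fixed $\alpha$, is there $\theta>0$ such that every digraph on $n$ vertices with independence number $\alpha$ has a quasi-kernel $Q$ with $|N^-[Q]|\ge\theta n$?
\end{question}

By Theorem~\ref{main}, a positive answer to the second question must use quasi-kernels that are not tame.

\section{Tame quasi-kernels in tournaments}\label{sec:tour}

We first verify the extension lemma.

\begin{proof}[Proof of Lemma~\ref{ext}]
Let $F=D-N^-[P]$, and note that no arc goes from $V(F)$ to $P$. Let $K$ be a kernel of $D[P\setminus N^-(R)]$, and put $Q=R\cup K$. No arc joins $R$ and $K$ in either direction, so $Q$ is independent. Also $P\subseteq N^-[Q]$. Hence every vertex of $N^-[P]$ reaches $Q$ in at most two steps, and so does every vertex of $F$.

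Suppose now that $N_F^-[R]$ contains a kernel-perfect set $P'$ that is absorbing in $F$. Then $P\cup P'$ is absorbing in $D$ and lies in $N^-[Q]$. It is also kernel-perfect. Indeed, given $X\subseteq P\cup P'$, take a kernel $K'$ of $D[X\cap P']$ and add a kernel of $D[(X\cap P)\setminus N^-(K')]$; the result is a kernel of $D[X]$.
\end{proof}

In a tournament, a quasi-kernel is a single vertex. A kernel-perfect set contains no directed triangle, so it is transitive. We use the theorem of Erd\H{o}s and Moser \cite{EM} that for every $N$ there is a tournament on $N$ vertices whose transitive subsets have at most $2\log N+1$ vertices.

\begin{proposition}\label{core}
For every large integer $m$ there is a sink-free tournament $T$ on $2^{O(m\log^2m)}$ vertices, with a nonempty set $W\subseteq V(T)$, such that every tame quasi-kernel $\{v\}$ of $T$ satisfies
\[
v\notin W\qquad\text{and}\qquad|N^-[v]\cap W|\le 2|W|/m.
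\]
\end{proposition}

\begin{proof}
Put $L=\lceil4\log m\rceil$, $B=2^L$ and $h=m(2L+1)$. Since $B\ge m^4$ and $h=O(m\log m)$, for large $m$ we have
\begin{equation}\label{room}
h^2(2hL+1)<B.
\end{equation}
Call the elements of $[B]=\{1,\dots,B\}$ \textit{colors}, and let $\mathcal H$ be the family of all $h$-element sets of colors. Fix a tournament $T_1$ on $[B]$ whose transitive subsets have size at most $2L+1$. As $|\mathcal H|\le B^h$, we can also fix a tournament $T_2$ on $\mathcal H$ whose transitive subsets have size at most $2hL+1$.

\paragraph{The construction} The vertex set of $T$ is the union of
\[
W=R_0=\{0\}\times[B]\times[m]\qquad\text{and}\qquad R_j=\{j\}\times[B]\times\mathcal H\quad(1\le j\le m).
\]
The second coordinate of a vertex $x$ is its color $c(x)$. The third coordinate is called the \textit{label} of $x$ if $x\in R_0$, and is denoted by $H(x)$ otherwise. The number of vertices is at most $mB+mB^{h+1}=2^{O(m\log^2m)}$. The arcs are as follows.
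\begin{itemize}
\item Within one part $R_j$, two vertices of different colors are joined as their colors are in $T_1$. Two vertices of the same color are joined according to $T_2$ if $j\ge1$, and arbitrarily if $j=0$.
\item Let $x\in R_i$ and $y\in R_j$ with $i<j$. The arc goes from $x$ to $y$ if $c(x)\in H(y)$, or if $i=0$ and $x$ has label $j$. Otherwise it goes from $y$ to $x$.
\end{itemize}

\paragraph{Every absorbing transitive set meets each of $R_1,\dots,R_m$} Let $P$ be transitive, and suppose that $P\cap R_j=\emptyset$ for some $j\ge1$. We find a vertex of $R_j$ that $P$ does not absorb.

For each $i$, the colors occurring in $P\cap R_i$ form a transitive subset of $T_1$, so there are at most $2L+1$ of them. Thus at most $j(2L+1)\le h$ colors occur in $P\cap(R_0\cup\dots\cup R_{j-1})$. Choose $H\in\mathcal H$ containing all of them.

For $i\ge1$, each color class of $P\cap R_i$ corresponds to a transitive subset of $T_2$. Hence $|P\cap R_i|\le(2L+1)(2hL+1)$, and $P$ has at most $h(2hL+1)$ vertices in $R_{j+1}\cup\dots\cup R_m$. By \eqref{room}, some color $c$ lies in $H(y)$ for none of these vertices $y$.

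Consider $u=(j,c,H)$. Every vertex of $P$ in an earlier part sends an arc to $u$, because its color lies in $H$. Every vertex $y$ of $P$ in a later part sends an arc to $u$, because $c\notin H(y)$. So $u$ has no out-neighbor in $P$, as required.

In particular, no single vertex is absorbing, so $T$ is sink-free.

\paragraph{The tame quasi-kernels} Let $\{v\}$ be tame. By the previous step, $N^-[v]$ meets each of $R_1,\dots,R_m$. A vertex of $W$ with label $j$ has no in-neighbor in $R_j$, so $v\notin W$. Say $v\in R_j$ with $j\ge1$. The vertices of $W$ absorbed by $v$ are those with label $j$ or with color in $H(v)$. There are at most $B+hm$ of them, and $hm\le h^2<B$ by \eqref{room}. Finally, $2B=2|W|/m$.
\end{proof}

It remains to place almost all of the vertices on $W$.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $m=\lfloor c\log n/(\log\log n)^2\rfloor$. Here $c>0$ is a constant small enough that the tournament $T$ of Proposition~\ref{core} has at most $\sqrt n$ vertices. For large $n$,
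\begin{equation}\label{count}
|V(T)|+\frac{2|W|}{m}\left(\frac n{|W|}+1\right)\le\frac{2n}m+2\sqrt n\le\frac{3n}m .
\end{equation}
We prove both parts with $3/m$ in place of $\varepsilon$.

\paragraph{Part (a)} Replace each vertex of $W$ by a nonempty transitive tournament on at most $n/|W|+1$ vertices, so that the resulting tournament $T'$ has exactly $n$ vertices. Arcs between copies of different vertices are inherited from $T$. Let $\pi:V(T')\to V(T)$ be the projection.

Suppose that $\{v\}$ is tame in $T'$, and let $P\subseteq N^-_{T'}[v]$ be absorbing and transitive. Then $\pi(P)$ is absorbing and transitive in $T$, and it lies in $N_T^-[\pi(v)]$. So $\{\pi(v)\}$ is tame in $T$. By Proposition~\ref{core}, $v$ absorbs copies of at most $2|W|/m$ vertices of $W$. Now \eqref{count} gives $|N^-_{T'}[v]|\le3n/m$.

\paragraph{Part (b)} Form $D$ from $T$ by adding $n-|V(T)|$ new vertices, called \textit{leaves}. Each leaf is incident with one arc, directed to its \textit{parent} in $W$, and each parent has at most $n/|W|+1$ leaves. Then $D$ is sink-free.

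Let $Q\subseteq Q'$ be quasi-kernels of $D$ with $Q'$ tame. No arc leaves $V(T)$, so each of $Q$ and $Q'$ contains exactly one vertex of $T$, and this is the same vertex $v$. Let $P\subseteq N^-[Q']$ be absorbing and kernel-perfect. Again because no arc leaves $V(T)$, the set $P\cap V(T)$ is absorbing in $T$ and lies in $N_T^-[v]$. Hence $\{v\}$ is tame in $T$.

A leaf outside $Q$ must reach $v$ in at most two steps, so its parent lies in $N_T^-[v]\cap W$. By Proposition~\ref{core} and \eqref{count}, at most $3n/m$ vertices of $D$ lie outside $Q$.
\end{proof}

\section{Digraphs with small independence number}

In this section we prove Theorem~\ref{alpha}. Fix $D$, $n$, $\alpha$ and $\ell$ as in its statement, and note that $2^\ell>n$.

A \textit{deletion} replaces a digraph $F$ by $F-N_F^-[I]$, where $I$ is an independent set of $F$. A \textit{residual} of $F$ is a digraph obtained from it by a sequence of deletions, possibly an empty one. By Lemma~\ref{ext}, every tame quasi-kernel of a residual of $F$ is contained in a tame quasi-kernel of $F$.

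Call a set \textit{usable} if it is contained in a tame quasi-kernel of $D$, and call a deletion usable if its set $I$ is usable. If $k$ usable deletions turn $D$ into the empty digraph, then $V(D)$ is covered by the closed in-neighborhoods of $k$ tame quasi-kernels.

We delete in two phases. The first phase removes all large usable sets, using the following form of Tur\'an's bound.

\begin{lemma}\label{turan}
Let $J_1,\dots,J_r$ be disjoint independent sets of $D$ with nonempty union $Y$. Then $|N^-[J_i]\cap Y|\ge|Y|^2/(4r\alpha)$ for some $i$.
\end{lemma}

\begin{proof}
Let $\rho=\max_i|N^-[J_i]\cap Y|$, so that $r\rho\ge|Y|$. Select each $J_i$ independently with probability $p=|Y|/(2r\rho)$. Keep the vertices that belong to a selected set and have no out-neighbor in a selected set. The kept vertices form an independent set.

If $v\in Y$ has out-neighbors in $d_v$ of the sets, then none of these sets contains $v$, so $v$ is kept with probability at least $p(1-pd_v)$. Since $\sum_v d_v\le r\rho$, we obtain
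\[
\alpha\ge p|Y|-p^2r\rho=\frac{|Y|^2}{4r\rho}.\qedhere
\]
\end{proof}

\begin{lemma}\label{phase1}
For every integer $u\ge1$, at most $(8\alpha/u+1)\ell$ usable deletions turn $D$ into a residual $F$ in which every usable set has at most $(u-1)\ell$ vertices.
\end{lemma}

\begin{proof}
We proceed in $\ell$ rounds. After $k$ rounds we have a residual $F_k$ and a set $Y_k\subseteq V(F_k)$ such that $|Y_k|\le n/2^k$, and every usable set has at most $k(u-1)$ vertices in $V(F_k)\setminus Y_k$. Initially $F_0=D$ and $Y_0=V(D)$.

Given $F_k$ and $Y_k$, choose a maximal family $J_1,\dots,J_r$ of disjoint usable $u$-element subsets of $Y_k$, and let $Y$ be their union. Subsets of usable sets are usable. So, by maximality, every usable set has at most $u-1$ vertices in $Y_k\setminus Y$.

As long as more than half of $Y$ survives, apply Lemma~\ref{turan} to the surviving parts of $J_1,\dots,J_r$. One of these parts absorbs more than
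\[
\frac{(ru/2)^2}{4r\alpha}=\frac{ru^2}{16\alpha}
\]
surviving vertices of $Y$, and we perform the deletion with that part. Since $|Y|=ru$, this stops after at most $8\alpha/u+1$ deletions. Let $F_{k+1}$ be the resulting residual, and let $Y_{k+1}=Y\cap V(F_{k+1})$. Both required properties hold for $k+1$.

At the end $Y_\ell=\emptyset$, so $F=F_\ell$ works.
\end{proof}

In the second phase all tame quasi-kernels are small, and hence few. Let $E(F)$ denote the union of the tame quasi-kernels of $F$. This is the tame version of Rutschmann's set of eligible vertices \cite{Rut}. The next proof compares independent tuples with the quasi-kernels absorbing them, as Wang and Chen do in \cite[Lemma~3.2]{WC}.

\begin{lemma}\label{phase2}
Let $F$ be a nonempty digraph on at most $n$ vertices whose tame quasi-kernels all have size at most $s$. Then some tame quasi-kernel of $F$ absorbs at least $|E(F)|/(16s\ell)$ vertices of $E(F)$.
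\end{lemma}

\begin{proof}
Write $E=E(F)$ and $j=s\ell$. Let $\rho$ be the maximum of $|N_F^-[Q]\cap E|$ over the tame quasi-kernels $Q$ of $F$, and suppose that $|E|>16\rho j$.

Each vertex of $E$ lies in a tame quasi-kernel, so it has at most $\rho-1$ in-neighbors in $E$. Hence at least $|E|/2$ vertices have degree at most $4(\rho-1)$ in the underlying graph of $F[E]$. Choose $j$ distinct, pairwise nonadjacent vertices among these, one at a time. Each choice has at least $|E|/2-4\rho j>|E|/4$ options. So $E$ contains more than $(4\rho)^j$ ordered independent $j$-tuples.

By Lemma~\ref{ext}, each such tuple lies in $N_F^-[Q]$ for some tame quasi-kernel $Q$. There are at most $n^s<2^j$ choices for $Q$, and each accounts for at most $\rho^j$ tuples. This gives $(4\rho)^j<(2\rho)^j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{alpha}]
Apply Lemma~\ref{phase1} to obtain $F$, and put $s=(u-1)\ell$. Every tame quasi-kernel of $F$, or of a residual of $F$, is usable and so has size at most $s$. If $u=1$, this forces $F$ to be empty, and we have used at most $9\alpha\ell$ deletions.

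Suppose that $u\ge2$. Repeatedly perform the deletion with the quasi-kernel given by Lemma~\ref{phase2}. If $F''=F'-N^-_{F'}[Q]$ is one such step, then
\[
E(F'')\subseteq E(F')\setminus N^-_{F'}[Q].
\]
So each step multiplies $|E(\cdot)|$ by at most $1-1/(16s\ell)$. After $16s\ell^2$ steps this size would be at most $ne^{-\ell}<1$. A nonempty digraph has a nonempty tame quasi-kernel, so the residual is empty by then.

In either case, the total number of deletions is at most
\[
(8\alpha/u+1)\ell+16(u-1)\ell^3.
\]
For $u=\lceil\sqrt\alpha/\ell\rceil$ this is at most $8\sqrt\alpha\,\ell^2+\ell+16\sqrt\alpha\,\ell^2\le25\sqrt\alpha\,\ell^2$.
\end{proof}

\section{The limit of neighborhood deletion}

We now prove Theorem~\ref{deletion}. The digraph has $q^2$ blocks. An acyclic set meets few of them, and any block that is still available can absorb those few at little cost. Let $q$ be large, and put
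\[
m=q^2,\quad a=\lceil6q\log q\rceil+1,\quad L=\lceil\log m\rceil+4,\quad g=La+1,\quad b=2g .
\]
Thus $a=O(q\log q)$ and $b=O(q\log^2q)$. We need two standard random objects.

\begin{lemma}\label{random}
For large $q$ the following exist.
\begin{enumerate}[(a)]
\item A digraph $H$ on $[m]$ with all in-degrees and out-degrees at most $2q$, whose acyclic sets have fewer than $a$ vertices.
\item Nonempty sets $\Sigma_1,\dots,\Sigma_m\subseteq[b]$ of size at most $L$, such that $\Sigma(I):=\bigcup_{i\in I}\Sigma_i$ has at least $|I|$ elements whenever $|I|\le g$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), make each ordered pair of distinct vertices an arc independently with probability $1/q$. By the Chernoff bound, the degree conditions hold with probability $1-o(1)$. An acyclic set has an ordering with no backward arc. So the expected number of acyclic sets of size $a$ is at most
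\[
m^a(1-1/q)^{\binom a2}\le\left(q^2e^{-(a-1)/(2q)}\right)^a\le q^{-a}=o(1).
\]

For (b), let each $\Sigma_i$ consist of $L$ independent uniform samples from $[b]$. If the condition fails, then for some $k\le g$ there are $k$ indices whose samples all lie in a set of size $k$. Since $k/b\le1/2$, the probability of this is at most
\[
\sum_{k=1}^g m^k\binom bk\left(\frac kb\right)^{kL}\le\sum_{k=1}^g\left(em\,2^{1-L}\right)^k\le\sum_{k\ge1}\left(\frac e8\right)^k<1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{deletion}]
Take $H$ and $\Sigma_1,\dots,\Sigma_m$ from Lemma~\ref{random}.

\paragraph{The construction} The vertex set of $D$ is the union of \textit{blocks} $V_1,\dots,V_m$. The block $V_j$ is the disjoint union of the $t$-element sets
\[
Y_{j,\sigma}\quad(\sigma\in[b])\qquad\text{and}\qquad Z_{j,i,\sigma}\quad(i\in[m],\ \sigma\in\Sigma_i).
\]
All blocks have the same size $n/m$, which lies between $tm$ and $t(b+mL)$. This gives the stated bounds on $n$. For distinct $i,j\in[m]$, include all arcs
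\begin{enumerate}[(1)]
\item from $V_i$ to $V_j$, if $ij$ is an arc of $H$;
\item from $V_i$ to $Z_{j,i,\sigma}$, for each $\sigma\in\Sigma_i$;
\item from $Y_{j,\sigma}$ to $V_i$, for each $\sigma\in\Sigma_i$.
\end{enumerate}
Inside $V_j$, for each $\sigma\in[b]$, each of the two sets $Y_{j,\sigma}$ and $\bigcup_{i:\,\sigma\in\Sigma_i}Z_{j,i,\sigma}$ induces a complete digraph. There are no other arcs.

By (1), an acyclic set of $D$ meets fewer than $a$ blocks. An independent set has at most $2b$ vertices in each block. So $\alpha(D)\le2ab=O(q^2\log^3q)$.

\paragraph{Independent sets inside one block absorb little} Let $Q\subseteq V_j$ be independent. Arcs of type (1) enter $Q$ from at most $2q$ blocks. Arcs of type (2) enter $Q$ from at most $b$ blocks, since $Q$ meets at most one set $Z_{j,i,\sigma}$ for each $\sigma$. Arcs of type (3) enter $Q$ only from the sets $Y_{i,\sigma}$ with $\sigma\in\Sigma_j$, which contain at most $mLt\le Ln/m$ vertices in total. Therefore
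\begin{equation}\label{cheap}
|N^-[Q]|\le(1+2q+b+L)\frac nm=O\left(\frac{n\log^2q}q\right).
\end{equation}

\paragraph{Choosing $R$} Let $P$ be acyclic with $|N^-[P]|\le n/2$, and put $F=D-N^-[P]$. Let $J$ be the set of indices of the blocks meeting $P$, so $|J|<a$. Call $j$ \textit{free} if $j\notin J$ and $V_j\not\subseteq N^-[P]$. There are at least $m/2-a\ge2$ free indices; fix two of them, $j$ and $j'$.

An arc of type (1) or (2) from a block to $P$ would put that whole block in $N^-[P]$. So the only vertices of $V_j$ missing from $F$ are those of the sets $Y_{j,\sigma}$ with $\sigma\in\Sigma(J)$. The same holds for $j'$.

Let $I_0=\{i\in[m]:\Sigma_i\subseteq\Sigma(J)\}$. Since $|\Sigma(J)|\le La<g$, Lemma~\ref{random}(b) shows that $I_0$ has no subset of size $g$. Hence $I=I_0\cup\{j'\}$ has at most $g$ elements. By Hall's theorem, there are distinct representatives $\sigma_i\in\Sigma_i$ for $i\in I$. Let $R$ consist of
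\begin{itemize}
\item one vertex of $Z_{j,i,\sigma_i}$ for each $i\in I\setminus\{j\}$, and
\item one vertex of $Y_{j,\sigma}$ for each $\sigma\in[b]\setminus\Sigma(J)$.
\end{itemize}
Then $R$ is an independent set of $F$.

\paragraph{$R$ is a quasi-kernel of $F$} As $j'\in I\setminus\{j\}$, the set $R$ absorbs $V_{j'}$ by (2). For $i\ne j'$ and $\sigma\in\Sigma_i$, every vertex of $V_i$ has an out-neighbor in $Z_{j',i,\sigma}$. This set lies in $V_{j'}\cap V(F)$. So every vertex of $F$ reaches $R$ in at most two steps within $F$.

\paragraph{$R$ is adjacent to every vertex outside $V_j$} Let $v\in V_i$ with $i\ne j$. If $i\in I$, then $v$ has an out-neighbor in $R$ by (2). If $i\notin I$, then some $\sigma\in\Sigma_i$ lies outside $\Sigma(J)$, and $v$ has an in-neighbor in $R\cap Y_{j,\sigma}$ by (3).

Consequently, every independent set $Q\supseteq R$ of $D$ lies in $V_j$, and \eqref{cheap} completes the proof.
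\end{proof}

These digraphs do have large quasi-kernels. A single vertex of $Z_{j,j',\sigma}$ with $j\ne j'$ is a quasi-kernel, and it is adjacent to only $O(n/q)$ vertices. Among its non-neighbors there is an independent set absorbing at least half of them \cite[Lemma~4.1]{Spiro1}. Adding this set gives a quasi-kernel $Q$ with $|N^-[Q]|\ge(1/2-O(1/q))n$.

\end{document}
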